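\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{notation*}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Clairvoyant Scheduling on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, with positive probability, two independent random walks on a finite connected graph can be delayed so that they never collide, provided that the graph is large compared with its longest path of degree-two vertices. In particular, a large regular graph has this property if and only if it is not a cycle. Up to finitely many exceptions, this answers Winkler's clairvoyant demon question for all graphs of minimum degree at least three. Earlier positive results concern large complete graphs. We discretize the walks to an oriented lattice model with disorder along rows and columns, and show that this model percolates by a multiscale argument with bands and labels.
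\end{abstract}

\section*{Introduction}

In the clairvoyant demon problem, two tokens follow independent random walks $X$ and $Y$ on a finite graph. A demon who knows both trajectories decides at each step which token moves, and wins if the tokens never meet. The problem goes back to \cite{CTW93}, and Winkler's question is \emph{for which graphs} the demon wins with positive probability, see \cite{Gac11,Gri09}. Equivalently, one closes the site $(i,j)$ whenever $X_i=Y_j$ and asks for an infinite oriented open path. Each step of a walk then affects an entire row or column.

If the demon may also move the tokens backwards, the graphs on which it can win have been classified \cite{Win00}, see also \cite{BBS00}. The oriented problem is harder. The probability of being blocked far from the origin decays at most polynomially \cite{Gac00}, which rules out the usual contour estimates. A variant in which one walk may be chosen freely is studied in \cite{ALLPZ02}. G\'acs \cite{Gac11} proved that the demon can win on all sufficiently large complete graphs, and Basu, Sidoravicius and Sly \cite{BSS19} gave a different proof. To our knowledge, these are the only known cases, apart from graphs that reduce to them directly, such as large stars. We know of no result for tori, ladders or cubic graphs.

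We show that a large graph can defeat the demon only if it contains a long path of vertices of degree two. No symmetry, expansion or mixing is required. For example, the demon can win on a long ladder, although the walks are essentially one-dimensional and the tokens have to pass each other again and again.

Our plan resembles the one that Jahnel, Jhawar and Vu \cite{JJV22} use for continuum percolation on a Manhattan grid. They discretize the two axes separately, in a way that depends on the parameter regime, until they reach a lattice with independent columns and rows of which very few are bad. This lattice is then controlled by the bands and labels of Hoffman \cite{Hof05}. Here, the discretization depends on whether the graph has a vertex of large degree. We cannot couple the outcome with Hoffman's randomly stretched lattice, because no randomness is left once the rows and columns are given. We therefore prove a substitute for his theorem.

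Several ingredients of that proof have known origins. Labels that add up when defects merge, and that are reduced when there is room for many trials, come from \cite{Hof05}. Their use on fixed intervals follows \cite{HSST23}. The distinction between obstructions caused by one sequence and traps caused by both is from \cite{Gac11}. Comparing the rarity of an obstacle with the probability of passing it, and requiring good blocks to serve all moderate obstacles, are ideas of \cite{BS14,BSS19}. We use no theorem from these works.

The remaining sections proceed as follows:
\begin{itemize}
\item Section \ref{sec:setting} states the main result (Theorem \ref{thm:main}) and introduces the auxiliary lattice model, together with its percolation criterion (Theorem \ref{thm:DSM}).
\item Section \ref{sec:schedules} contains the two discretizations.
\item Section \ref{sec:routes} proves the percolation criterion.
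\end{itemize}

\section{Setting and main results}\label{sec:setting}

\subsection{Schedules and main results}

All graphs are finite, simple and connected, with at least two vertices.

\begin{defn}[Schedulable graphs]
A \textbf{schedule} for two sequences $(X_i)_{i\ge0}$ and $(Y_j)_{j\ge0}$ is a path from $(0,0)$ with steps $(1,0)$ and $(0,1)$, unbounded in both coordinates, along which $X_i\neq Y_j$. A graph is \textbf{schedulable} if, for every pair of distinct starting vertices, two independent simple random walks admit a schedule with positive probability.
\end{defn}

Let $s(G)$ be the largest number of vertices of a path all of whose vertices have degree two in $G$. We set $s(G)=0$ if no vertex has degree two.

\begin{thm}[Existence of schedules]\label{thm:main}\
\begin{enumerate}
\item There exists $\Delta_0$ such that every graph with a vertex of degree at least $\Delta_0$ is schedulable.
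\item For every $s\ge0$, there exists $n_0(s)$ such that every graph $G$ with $s(G)\le s$ and at least $n_0(s)$ vertices is schedulable.
\item Paths and cycles are not schedulable.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 is Proposition \ref{prop:large}. Part 2 follows from Part 1 and Proposition \ref{prop:bounded} with $D=\Delta_0$.

Part 3 is well known, and we recall the reason. On a path, the tokens keep their order, although each has to visit both ends. On an $n$-cycle, a schedule keeps suitable lifts $\tilde X,\tilde Y$ to $\Z$ at distance less than $n$. For $M\ge n$, this is impossible if $\tilde X$ reaches $2M$ before $-M$ and $\tilde Y$ reaches $-2M$ before $M$. The probability of this event tends to $1/9$. By the Hewitt--Savage law, it almost surely occurs for infinitely many $M$.
\end{proof}

\begin{cor}[Regular graphs]
All but finitely many graphs of minimum degree at least three are schedulable. With finitely many exceptions, a regular graph is schedulable if and only if it is not a cycle.
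\end{cor}

It will be enough to treat one pair of starting vertices.

\begin{lem}[Change of starting vertices]\label{lem:start}
Suppose that $G$ has a vertex $v$ of degree at least three, and that a schedule exists with positive probability for some pair of starting vertices. Then $G$ is schedulable.
\end{lem}

\begin{proof}
From any position, move the token closer to $v$ onto $v$, bring the other to a neighbor of $v$, and move the first to a different neighbor. Using a third neighbor, the tokens can be brought to any ordered pair of distinct neighbors. Moves are reversible, so any position can be reached from any other. The walks begin with the required steps with positive probability, and the Markov property concludes.
\end{proof}

\subsection{The diagonal street model}

\begin{defn}[Diagonal street model]
Let $(A_i)_{i\in\Z}$ and $(B_j)_{j\in\Z}$ be independent iid sequences of symbols from two disjoint countable alphabets. Certain symbols are \textbf{marked}, and certain pairs of symbols, one from each alphabet, are \textbf{compatible}. The site $(i,j)$ is \textbf{open} if $A_i$ and $B_j$ are compatible, and it is a \textbf{junction} if both are marked.

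A \textbf{move} goes from $(i,j)$ to $(i',j')$, where $(i'-i,j'-j)\in\{(1,1),(2,1),(1,2)\}$. It requires all sites of $[i,i']\times[j,j']$ to be open. The last two types also require $(i+1,j+1)$ to be a junction. A \textbf{route} is a path made of such moves. We call this the \textbf{diagonal street model} (DSM).
\end{defn}

\begin{rem*}
The marked columns and rows form a Manhattan grid. A route follows a diagonal, and it can change to a neighboring diagonal only where two streets meet.
\end{rem*}

\begin{thm}[Existence of infinite routes]\label{thm:DSM}
There are absolute constants $\kappa,T_0\in\N$ with the following property. Let $T\ge T_0$ be a multiple of $10$. Suppose that every symbol $a$ has a weight $w(a)\in[0,\infty)$ such that the following hold, also with the two sequences exchanged:
\begin{enumerate}
\item[(H1)] $A_0$ is marked with probability at least $T^{-1/4}$.
\item[(H2)] If $w(a)=0$, then $B_0$ is incompatible with $a$ with probability at most $T^{-\kappa}$.
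\item[(H3)] If $\omega:=w(a)+w(a')+w(a'')>0$, then $B_0$ is compatible with all of $a,a',a''$ with probability at least $\e^{-\omega}$.
\item[(H4)] $\E[\e^{\kappa w(A_0)};\,w(A_0)>0]\le T^{-\kappa}$.
\item[(H5)] For $t\ge1$, at most $\e^{Tt}$ symbols have weight at most $t$.
\end{enumerate}
Then, with probability at least $1/2$, there is an infinite route from $(0,0)$.
\end{thm}

Junctions may thus be rare, as long as closed sites are much rarer. The proof occupies Section \ref{sec:routes}.

\subsection{Outlook}

Our constants are far too large to decide individual small graphs. In particular, we do not settle the conjecture that $K_4$ is schedulable. We also do not classify the graphs of small maximum degree that contain long paths of degree-two vertices.

\section{Existence of schedules}\label{sec:schedules}

We use standard facts on electrical networks, see \cite[Chapter 2]{LP16}. Let $\mathcal R$ denote effective resistance in $G$. For a vertex set $U$ and distinct $p,q\in U$, put
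\[
c_U(p,q):=\deg(p)\,\P_p(\text{the first visit to $U$ after time $0$ is at $q$})\,.
\]
These conductances are symmetric. The network they define on $U$ has the same effective resistances as $G$ between disjoint subsets of $U$.

\subsection{Graphs with a vertex of large degree}

We first find a set on which the walk looks almost like a walk on a complete graph.

\begin{lem}[Almost uniform traces]\label{lem:uniform}
For every $N\ge3$, every graph of sufficiently large maximum degree contains a set $U$ of $N$ vertices such that all $c_U(p,q)$ agree up to a factor $1+1/N$.
\end{lem}

\begin{proof}
The pseudo-inverse of the Laplacian of $c_U$ equals $-\frac12\Pi(\mathcal R(p,q))_{p,q\in U}\Pi$, where $\Pi$ is the projection orthogonal to the constants. By scaling and continuity, it suffices to find $N$ vertices whose mutual resistances agree up to a factor $1+\eta$, for a suitable $\eta=\eta(N)>0$. By Ramsey's theorem, for each $C$ there exists $N_C$ such that any $N_C$ vertices whose mutual resistances agree up to a factor $C$ contain such a set.

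Let $v$ have maximum degree $D$. Distinct vertices are at resistance at least $1/D$. Let $g(p,q)\ge0$ be the voltage at $q$ when a unit current enters at $p$ and $v$ is grounded. Then $g$ is symmetric, $g(p,p)=\mathcal R(p,v)$, and for $p,q\ne v$
\[
\mathcal R(p,q)=g(p,p)+g(q,q)-2g(p,q)\,,\qquad \sum_{q'\sim v}g(p,q')=1\,.
\]
For $j\ge0$, put $\rho_j:=2^j/D$ and let $U_j$ consist of the neighbors $p$ of $v$ with $g(p,p)\in[\rho_j,2\rho_j)$. Given $p\in U_j$, at most $2/\rho_j$ vertices $q\in U_j$, including $p$, satisfy $g(p,q)>\rho_j/2$. A greedy choice therefore gives at least $|U_j|\rho_j/2$ vertices with mutual resistances in $[\rho_j,4\rho_j]$. We are done if this number is at least $N_4$ for some $j$.

Otherwise $|U_j|\le2N_4D2^{-j}$ for all $j$. Fix $J$ with $2^J\ge8N_4$. Then $\sum_{j\ge J}|U_j|\le D/2$, so at least $D/2$ neighbors of $v$ have mutual resistances in $[1/D,2^{J+1}/D]$. As $J$ does not depend on $D$, this suffices for large $D$.
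\end{proof}

\begin{prop}[Existence of schedules (1)]\label{prop:large}
Every graph of sufficiently large maximum degree is schedulable.
\end{prop}

\begin{proof}
Fix a large multiple $T$ of $10$, let $N:=T^{\kappa+1}$, and take $U$ from Lemma \ref{lem:uniform}. We call its elements letters. It suffices to schedule the sequences of letters visited by the walks. Indeed, a token can travel from one letter to the next while the other waits on $U$. Repeating a letter has no effect on the existence of a schedule.

Let $c$ be the smallest of the conductances $c_U(p,q)$. Define a stochastic matrix by $P(p,q):=c_U(p,q)/((N+1)c)$ for $p\ne q$. Up to repetitions, the letters visited by a walk form a Markov chain with kernel $P$. All entries of $P$, including the diagonal ones, lie in $[1/(N+1),2/N]$. Hence
\[
P(p,q)=\frac1{2N}+\frac12P'(p,q)
\]
with a stochastic matrix $P'$ whose entries lie in $[1/(2N),3/N]$. By the usual splitting construction, the chain with uniform initial letter is a concatenation of iid words. A word has length $n\ge1$ with probability $2^{-n}$, begins with a uniform letter, and continues according to $P'$. These words are our symbols.

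A word is marked if it has length one. Its first and last letters are its ends. Two words are compatible if the ends of one differ from the ends of the other, and the tokens can be moved along them from the first letters to the last letters without collision. A word of length $n$ has weight $0$ if $n\le\sqrt T$, and weight $n/(10\kappa)$ otherwise.

Condition (H1) is clear. Words without common letters are compatible, so the probability in (H2) is at most $6\sqrt T/N\le T^{-\kappa}$. For large $T$, Conditions (H4) and (H5) follow from
\[
\sum_{n>\sqrt T}2^{-n}\e^{n/10}\le T^{-\kappa}\qquad\text{and}\qquad 2N^{\sqrt T+10\kappa t+1}\le\e^{Tt}\,.
\]
For (H3), consider three words of maximal length $n>\sqrt T$, and put $h:=\lceil100n/N\rceil$. Cut each word into $h$ consecutive, possibly empty, pieces of at most $N/100+1$ letters. Let $b_1\dots b_h$ be a word such that, for each of the three words and each $l$, the letter $b_l$ differs from the ends, from the letters of piece $l$, and from the letter just before piece $l$. This word is compatible with all three, since its token can wait at $b_l$ while the other runs through piece $l$. At most $N/2$ letters are excluded for each $l$. The random word therefore has this form with probability at least $2^{-h}4^{-h}\ge\e^{-n/(10\kappa)}$.

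It remains to turn routes into schedules. At the site $(i,j)$, the tokens stand on the last letters of $A_i$ and $B_j$. For a move of type $(1,1)$, the token $Y$ steps to the first letter of $B_{j+1}$, then $X$ steps to the first letter of $A_{i+1}$, and both run through these words. For type $(2,1)$, the words $A_{i+1}$ and $B_{j+1}$ are single letters. Then $Y$ steps to $B_{j+1}$, the token $X$ steps to $A_{i+1}$ and on to the first letter of $A_{i+2}$, and it runs through that word. Type $(1,2)$ is symmetric. Openness of the rectangle excludes collisions in all cases.

By Theorem \ref{thm:DSM}, there is positive probability that the two chains admit a schedule from some pair of times onwards. The Markov property and Lemma \ref{lem:start} finish the proof.
\end{proof}

\subsection{Graphs of bounded degree}

Here the tokens rest at two distant vertices $a$ and $b$, and repeatedly exchange places. A \textbf{traversal} from $a$ to $b$ is a walk from $a$ to $b$ that visits neither vertex in between. If $a$ and $b$ are at distance at least $\ell$, the \textbf{type} of a traversal is the list of the first $\ell$ distinct vertices that it visits. This list does not contain $b$.

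\begin{lem}[Exchanging places]\label{lem:swap}
Let $\pi$ and $\pi'$ be traversals from $a$ to $b$ of different types. Then a token following $\pi$ and a token following $\pi'$ backwards can exchange places without collision.
\end{lem}

\begin{proof}
Let $p\neq p'$ be the entries of the two types at the first position where they differ. Let $S$ be the set of earlier entries. The first token waits at $a$ while the second follows $\pi'$ backwards as far as the first visit of $\pi'$ to $p'$. Next, the first token follows $\pi$ until it first reaches $p$, using only $S\cup\{p\}$. The second token then continues to $a$, using only $S\cup\{p'\}$. Finally, the first token continues to $b$, which avoids $a$.
\end{proof}

\begin{lem}[Unpredictable order of discovery]\label{lem:order}
Let $G$ have maximum degree at most $D\ge3$, and let $s(G)\le s<\ell$. For any $v_1,\dots,v_\ell$, the probability that these are, in this order, the first $\ell$ distinct vertices visited by the walk from $v_1$ is at most
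\[
(1-1/D)^{\theta\ell-2}\,,\qquad\text{where }\theta:=\frac1{(D+1)(1+Ds)}\,.
\]
\end{lem}

\begin{proof}
We may assume that the probability is positive. Let $g_l$ be the number of neighbors of $v_l$ among $v_1,\dots,v_{l-1}$, and put $f_l:=\deg(v_l)-g_l$. Then $g_l\ge1$ for $l\geq2$. Let $n$ be the number of $l<\ell$ with $f_l\ge2$. On first reaching such a vertex $v_l$, the walk steps to a new vertex other than $v_{l+1}$ with probability at least $1/D$. The probability in question is thus at most $(1-1/D)^n$.

Each edge inside the list contributes once to $\sum g_l$ and once to $\sum f_l$, so $\sum_l(f_l-g_l)\ge0$. At most $n+2$ indices satisfy $f_l\ge2$ or $l=1$, and for these $f_l-g_l\le D$. For every other index, $f_l-g_l\le0$, and the inequality is strict if $\deg(v_l)\neq2$. Hence the number $q$ of listed vertices of degree different from two satisfies $q\le(D+1)(n+2)$.

The listed vertices form a connected set. Removing these $q$ vertices leaves components of at most $s$ vertices, each adjacent to a removed vertex. Therefore $\ell\le q(1+Ds)$, which gives $n\ge\theta\ell-2$.
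\end{proof}

\begin{prop}[Existence of schedules (2)]\label{prop:bounded}
For all $D\ge3$ and $s\ge0$, every sufficiently large graph with maximum degree at most $D$ and $s(G)\le s$ is schedulable.
\end{prop}

\begin{proof}
Fix $\ell$ large in terms of $D$ and $s$, and put $T:=10\ell^9$. A sufficiently large graph as in the statement has a vertex of degree at least three and a geodesic of length $\ell+2$. Let $U$ consist of the four endpoints of its first and last edges. The effective conductance between these two edges is at least $1/\ell$, and it is a sum of four values of $c_U$. We can therefore name the edges $\{a,x\}$ and $\{b,y\}$ so that
\begin{equation}\label{eq:cab}
c_U(a,b)\ge1/(4\ell)\,.
\end{equation}

Start $X$ at $a$ and $Y$ at $b$. A \emph{round} of $X$ starts at $a$, continues until the first visit to $b$, and ends at the next visit to $a$. It consists of loops at $a$ avoiding $b$, a traversal to $b$, loops at $b$ avoiding $a$, and a traversal to $a$. Rounds of $Y$ are defined with $a$ and $b$ exchanged. The rounds are iid. We number them from $1$ and add independent copies for the other indices.

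A round of $X$ is marked if it begins with $a,x,a$ and never visits $y$. A round of $Y$ is marked if it begins with $b,y,b$ and never visits $x$. The symbol of a round records whether it is marked, and the types of its two traversals. For $Y$, we take the types of the reversed traversals. Two symbols are compatible if their first types differ and their second types differ. All weights are zero, so (H3) and (H4) hold trivially.

A round of $X$ is marked if it begins with $a,x,a$ and its next two visits to $U$ are at $b$ and $a$. By (\ref{eq:cab}), this has probability at least $(4D^2\ell)^{-2}\ge T^{-1/4}$. The same holds for $Y$, which proves (H1). There are at most $4(D\ell)^{2\ell}\le\e^T$ symbols, which proves (H5).

A traversal from $a$ to $b$ has the law of the walk from $a$, stopped at $b$ and conditioned to reach $b$ before returning to $a$. By reversibility, so does a reversed traversal from $b$ to $a$. The conditioning event has probability at least $1/(4D\ell)$. The same is true with $a$ and $b$ exchanged. By Lemma \ref{lem:order}, the probability in (H2) is therefore at most
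\[
8D\ell\,(1-1/D)^{\theta\ell-2}\le T^{-\kappa}\,.
\]

At the site $(i,j)$, the tokens stand at $a$ and $b$, having completed $i$ and $j$ rounds. Two compatible rounds can be executed together: each token runs its loops while the other waits, they exchange places by Lemma \ref{lem:swap}, and the same is repeated on the way back. This realizes moves of type $(1,1)$.

For type $(2,1)$, the token $Y$ steps to $y$, the token $X$ runs its entire round $i+1$, and $Y$ steps back to $b$. This is possible because both rounds are marked. Then round $i+2$ of $X$ is executed together with the rest of round $j+1$ of $Y$. Type $(1,2)$ is symmetric. Theorem \ref{thm:DSM} and Lemma \ref{lem:start} yield the claim.
\end{proof}

\section{Existence of infinite routes}\label{sec:routes}

We now prove Theorem \ref{thm:DSM}. We start from the main diagonal and bend it on smaller and smaller scales, until it can be followed by a route.

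\begin{assumption}[Parameters]
Conditions (H1)--(H5) hold, and
\begin{gather*}
\beta:=10^4,\quad m:=145\beta,\quad r:=4m,\quad R:=8r,\quad c_0:=9r+1,\quad\kappa:=288(R+1)(\beta+3),\\
L_k:=T^{2(R+1)12^k},\quad\Lambda_k:=L_k^{1/(R+1)},\quad\sigma_k:=L_k^{10},\quad\tau_k:=\log L_k,\quad\lambda_k:=2^{-k}/T\,.
\end{gather*}
The constant $T_0$ is large enough for the numerical inequalities below to hold for all $k$.
\end{assumption}

\begin{notation*}
We write $[z\pm h]:=[z-h,z+h]$ and use the maximum norm in the plane. Note that $L_{k+1}=L_k^{12}$ and $T^{-\kappa}=L_2^{-\beta-3}$. The \textbf{radii} of level $k$ are the numbers $\sigma_k\Lambda_k^i$ for $0\le i\le R$. They satisfy $\Lambda_k\rho\le L_k^{11}$. Given a point $x$ and at most $R$ points of $\R$, there is a radius $\rho$ such that none of these points has distance in $(\rho,\Lambda_k\rho]$ from $x$.
\end{notation*}

\subsection{Curves, faults and repairs}

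This subsection is deterministic. Let $\U_k$ be the set of $\lambda_k$-Lipschitz functions $u\colon\R\to\R$, so that $\U_{k+1}\subset\U_k$. We identify $u$ with the curve $p_u(z):=(z+u(z),z-u(z))$. The constant function $-t/2$ gives the diagonal $y=x+t$.

\begin{defn}[Faults and repairs]
For $u\in\U_0$ and $z\in T\Z$, let $\bar p_u(z):=(z+\lfloor u(z)\rfloor,z-\lfloor u(z)\rfloor)$. Let $F_0(u)$ be the set of $z\in T\Z$ such that no route leads from $\bar p_u(z)$ to $\bar p_u(z+T)$.

Let $u\in\U_{k+1}$. A \textbf{repair} of $z\in F_k(u)$ consists of $h\in[L_k,L_{k+1}/5]$ and $u'\in\U_k$ such that
\[
u'=u\text{ outside }[z\pm h]\qquad\text{and}\qquad F_k(u')\cap[z\pm4h]=\emptyset\,.
\]
Let $F_{k+1}(u)$ be the set of $z\in F_k(u)$ that have no repair. Elements of $F_k(u)$ are called \textbf{$k$-faults}.
\end{defn}

These notions are covariant under shifting either sequence by a multiple of $2T$.

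\begin{lem}[Locality and gluing]\label{lem:glue}\
\begin{enumerate}
\item If $u_1,u_2\in\U_k$ agree on $[z\pm L_k]$, then $z\in F_k(u_1)$ if and only if $z\in F_k(u_2)$.
\item Let $Z$ be a bounded interval, and let $u\in\U_{k+1}$ have no $(k+1)$-fault in $Z$. Then some $u''\in\U_k$ has no $k$-fault in $Z$ and agrees with $u$ at distance more than $L_{k+1}/5$ from $F_k(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is clear for $k=0$. Assume it for $k$, and let $u_1,u_2\in\U_{k+1}$ agree on $[z\pm L_{k+1}]$. Given a repair $(h,u_1')$ for $u_1$, replace $u_2$ by $u_1'$ on $[z\pm h]$. The result agrees with $u_1'$ on $[z\pm(4h+L_k)]$, so it is a repair for $u_2$.

For Part 2, choose a repair for each point of the finite set $F_k(u)\cap Z$. Selecting greedily by decreasing $h$, we obtain points $z_i$ with repairs $(h_i,u_i')$ such that the intervals $[z_i\pm2h_i]$ are disjoint and the intervals $[z_i\pm4h_i]$ cover $F_k(u)\cap Z$. Let $u''$ equal $u_i'$ on $[z_i\pm h_i]$ and $u$ elsewhere.

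Suppose that $z\in F_k(u'')\cap Z$. If $z\in[z_i\pm2h_i]$, then $u''=u_i'$ on $[z\pm L_k]$, so $z\in F_k(u_i')$, a contradiction. If $z$ lies in none of these intervals, then $u''$, $u$ and all $u_i'$ agree on $[z\pm L_k]$. Thus $z\in F_k(u)$, so $z\in[z_i\pm4h_i]$ for some $i$, and again $z\in F_k(u_i')$.
\end{proof}

All our repairs will have the following form.

\begin{lem}[Detours]\label{lem:detour}
Let $u\in\U_{k+1}$ and $(x,y)=p_u(z)$. Let $\rho$ be a radius of level $k$, and let $|x+t-y|\le8\rho$. There are $h\in[L_k,L_{k+1}/5]$ and $u'\in\U_k$, with $u'=u$ outside $[z\pm h]$, such that for all $z'\in[z\pm4h]$ the point $(x',y')=p_{u'}(z')$ satisfies:
\begin{enumerate}
\item $|x'-x|\le\Lambda_k\rho/4$ and $|y'-y|\le\Lambda_k\rho/4$.
\item If $|x'-x|\le20\rho$ or $|y'-y|\le20\rho$, then $u'=-t/2$ on $[z'\pm L_k]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(z')$ be the distance from $z'$ to $[z\pm50\rho]$. Let $u'$ be the pointwise median of $u$ and the two functions $-t/2\pm\lambda_k\delta$. Then $u'\in\U_k$ and $u'=-t/2$ on $[z\pm50\rho]$. Since $|u(z)+t/2|\le4\rho$, we have $|u+t/2|\le5\rho+\lambda_k\delta/2$ everywhere. Hence $u'=u$ wherever $\delta\ge10\rho/\lambda_k$, and we may take $h:=11\rho/\lambda_k$.

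The distances in Part 1 are at most $4\rho+8h\le100\rho/\lambda_k\le\Lambda_k\rho/4$. Both coordinates of $p_{u'}$ are increasing, and at $z\pm49\rho$ they differ from those of $p_u(z)$ by at least $45\rho$. This gives Part 2.
\end{proof}

\subsection{Cells, labels and keys}

The \textbf{cells} of level $k$ are the intervals $[nL_k,(n+1)L_k)$, $n\in\Z$. For even $k$, they lie on the horizontal axis and carry the symbols $A_i$. For odd $k$, they lie on the vertical axis and carry the symbols $B_j$. Because of this alternation, we only have to deal with one axis at a time. We write the arguments for even $k$; for odd $k$, exchange the axes. To measure distances between cells, we identify both axes with $\R$.

The \textbf{children} of a cell of level $k+2$ are the cells of level $k$ inside it. A \textbf{$k$-pair} consists of a cell of level $k$ and a cell of level $k+1$, and is identified with the rectangle they span.

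Definition \ref{def:labels} will declare each cell good or bad and give it a label $W\geq c_0$, depending only on its own symbols. It will also declare certain pairs to be traps, depending only on the symbols of their two cells. A pair is \textbf{blocked} if it is a trap or one of its cells is bad. We identify a set $V$ of cells with its union, and write $W(V)$ for the sum of its labels.

\begin{defn}[Obstacles and keys]\label{def:keys}
Let $k\ge1$, and let $V$ be a finite nonempty set of cells of level $k$. Let $V^+$ consist of these cells and their neighbors. The \textbf{window} $V^\circ$ consists of the cells of level $k-1$ at distance less than $3L_k/4$ from $V$. An \textbf{obstacle} is such a set $V$ together with values $\xi$ of the symbols on $V^+$, for which all cells of $V^+\setminus V$ are good.

A \textbf{key} for the obstacle is a choice of the symbols $B_j$ on $V^\circ$ with the following property. Whenever $A$ equals $\xi$ on $V^+$ and $B$ equals the key on $V^\circ$, whatever the other symbols:
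\begin{enumerate}
\item[(a)] The diagonal $u=0$ has no $k$-fault within distance $L_k/2$ of $V$.
\item[(b)] Every cell of $V^\circ$ at distance at least $L_k/4$ from $V$ is good, and forms no trap with a good cell of $V^+$ within distance $L_k$ of it.
\end{enumerate}
For $t\in L_k\Z$, we say that $B$ \textbf{fits at} $t$ if $(B_{j+t})_{j\in V^\circ}$ is a key. By covariance, the diagonal $y=x+t$ then has no $k$-fault whose horizontal coordinate is within $L_k/2$ of $V$.
\end{defn}

\begin{defn}[Rich cells]
An obstacle of level $k$ is \textbf{small} if $|V|\le R$, $W(V)\le3\tau_k$, and $V$ has diameter at most $L_{k+1}$. A cell $J$ of level $k+1\ge2$ is \textbf{rich} if the following holds for every small obstacle of level $k$ and every $t_0\in L_k\Z$. If $V^++[t_0,t_0+\sigma_k]\subset J$, then $B$ fits at some $t\in L_k\Z\cap[t_0,t_0+\sigma_k]$.
\end{defn}

Richness concerns all possible values $\xi$, so it depends only on the symbols of $J$.

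\begin{defn}[Labels, good cells and traps]\label{def:labels}\
\begin{enumerate}
\item A cell of level at most $2$ has label $W:=c_0+3\sum w$, where the sum runs over its symbols. It is \textbf{plain} if all these symbols have weight zero, and any $T/10$ consecutive ones include at least $\sqrt T$ marked symbols. A cell of level $0$ or $1$ is good if it is plain. A cell of level $2$ is good if it is plain and rich.
\item For $k\le1$, a $k$-pair is a \textbf{trap} if both cells are plain, and its rectangle contains a closed site or $T/10$ consecutive sites of a diagonal none of which is a junction.
\item For $k\ge2$, a $k$-pair $(I,J)$, with $I$ of level $k$, is a trap if $I$ is good and more than $r$ children of $J$ form a trap with $I$. The cell $J$ is \textbf{trap-prone} if, given its symbols, a cell of level $k$ with independently sampled symbols forms a trap with it with probability greater than $L_k^{-\beta}$.
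\item Let $Q$ have level $k+2\ge3$, and let $S(Q)$ be the sum of the labels of its bad children. Call $Q$ \textbf{crowded} if it has more than $r$ bad children. Its label is
\[
W(Q):=c_0+(S(Q)-\tau_k)^++3\tau_k\mathbf 1\{Q\text{ is crowded}\}\,.
\]
It is good if it is rich, neither crowded nor trap-prone, and $S(Q)\le\tau_k$.
\end{enumerate}
Cells that are not good are bad.
\end{defn}

The definitions are recursive: keys of level $k$ use goodness up to level $k$, and they enter goodness at level $k+1$. All of them are translation invariant. Every good cell has label $c_0$.

\begin{prop}[Multiscale estimates]\label{prop:multi}
The following hold for all $k\ge0$, and the last one for $k\ge1$.
\begin{enumerate}
\item[$(\mathrm E_k)$] A cell $I$ of level $k$ satisfies $\E[\e^{mW(I)};\,I\text{ bad}]\le L_k^{-\beta}$.
\item[$(\mathrm T_k)$] Given the symbols of either cell of a $k$-pair, if that cell is good, then the pair is a trap with probability at most $L_k^{-\beta}$.
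\item[$(\mathrm F_k)$] If $u\in\U_k$ and $z\in F_k(u)$, then $p_u(z)$ lies within distance $L_k/2$ of a blocked $k$-pair.
\item[$(\mathrm K_k)$] For every obstacle of level $k$, the symbols on $V^\circ$ form a key with probability at least $\e^{-W(V)}$.
\end{enumerate}
\end{prop}

We first treat the initial levels. Then, for $k=1,2,\dots$, we prove $(\mathrm T_{k+1})$, $(\mathrm E_{k+2})$, $(\mathrm F_{k+1})$ and $(\mathrm K_{k+2})$, in this order, assuming all earlier statements.

\subsection{Probability estimates and initial levels}

If $|V|\le R$, a translate of $V^+$ by an element of $L_k\Z$ meets at most $(3R)^2$ such translates. Consequently, for $t_0\in L_k\Z$,
\begin{equation}\label{eq:slots}
\text{at least $L_k^8$ of the sets $V^++t$, $t\in L_k\Z\cap[t_0,t_0+\sigma_k]$, are pairwise disjoint.}
\end{equation}

\begin{lem}[Probability of rich cells]\label{lem:rich}
If $(\mathrm K_k)$ holds, a cell of level $k+1$ is rich with probability at least $1-\e^{-L_k}$.
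\end{lem}

\begin{proof}
A child of a cell $Q$ of level $l+2\ge3$ has label at most $W(Q)+\tau_l$. By induction, each symbol in a cell $I$ of level $k$ has weight at most $W(I)+\sum_{l<k}\tau_l$. For a small obstacle, all symbols on $V^+$ thus have weight at most $4\tau_k$. By (H5), there are at most $\e^{L_k}$ such symbols.

Up to simultaneous translation, there are therefore at most $L_{k+1}^{R+1}\exp(3RL_k^2)\le\exp(L_k^3)$ relevant choices of the obstacle and $t_0$. For each choice, (\ref{eq:slots}) gives $L_k^8$ independent trials, each with success probability at least $L_k^{-3}$. The failure probability is at most $\exp(L_k^3-L_k^5)$.
\end{proof}

\begin{lem}[Initial levels]
The statements $(\mathrm T_k)$ and $(\mathrm F_k)$ hold for $k\le1$, $(\mathrm E_k)$ holds for $k\le2$, and $(\mathrm K_k)$ holds for $k=1,2$.
\end{lem}

\begin{proof}
Given one plain cell, (H1) and (H2) bound the probability of a trap by $L_2^2(T^{-\kappa}+\exp(-T^{1/4}))\le L_2^{-\beta}$. This proves $(\mathrm T_0)$ and $(\mathrm T_1)$. By (H1), (H4) and a Chernoff bound, a cell of level at most $2$ satisfies
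\[
\E[\e^{mW};\text{ not plain}]\le\e^{mc_0}\big((1+T^{-\kappa})^{L_2}-1+L_2\e^{-\sqrt T/4}\big)\le\tfrac12L_2^{-\beta}\,.
\]
This proves $(\mathrm E_0)$ and $(\mathrm E_1)$. Together with Lemma \ref{lem:rich}, it also gives $(\mathrm E_2)$ once $(\mathrm K_1)$ is known.

Let $k\le1$, and suppose that no $k$-pair within $L_k/2$ of $p_u(z)$ is blocked. Then all sites within $2T$ of $p_u(z)$ are open. Moreover, any $3T/10$ consecutive sites of a diagonal there contain a junction, because cell boundaries cut them into at most three parts. Now $\bar p_u(z+T)-\bar p_u(z)$ equals $(T,T)$, $(T+1,T-1)$ or $(T-1,T+1)$. We can realize it by moves of type $(1,1)$ and, if needed, two moves at junctions. Thus $z\notin F_0(u)\supset F_k(u)$, which proves $(\mathrm F_k)$.

Finally, let $k\in\{1,2\}$ and fix an obstacle. On each cell of $V^\circ$ at distance at least $L_k/4$ from $V$, impose the condition in (b). It fails with probability at most $6L_{k-1}^{-\beta}$. For each position $j$ in the other cells of $V^\circ$, require $B_j$ to be compatible with $A_{j-1}$, $A_j$ and $A_{j+1}$. These requirements are independent. Symbols of positive weight in $V^+$ occur only in $V$, so by (H2) and (H3) the total probability is at least
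\[
\exp\Big(-3\sum_{i\in V}w(A_i)-|V|\Big)\ge\e^{-W(V)}\,.
\]
The requirements imply that all sites $(i,j)$ with $j\in V^\circ$ and $|i-j|\le1$ are open. This gives (a).
\end{proof}

\begin{proof}[Proof of $(\mathrm T_{k+1})$ and $(\mathrm E_{k+2})$]
Let $Q$ have level $k+2$. It has $n\le L_k^{144}$ independent children, and $nL_k^{-\beta}\le1/L_k$. Given a good cell of level $k+1$, the statement $(\mathrm T_k)$ shows that it forms a trap with $Q$ with probability at most $L_k^{-r}\le L_{k+1}^{-\beta}$. A good cell $Q$ is not trap-prone, so $(\mathrm T_{k+1})$ follows. By Markov's inequality, $Q$ is trap-prone with probability at most $L_k^{-r+12\beta}\le L_k^{-m}$.

By $(\mathrm E_k)$ and independence,
\[
\E[\e^{mS(Q)}]\le(1+L_k^{-\beta})^n\le3\,,\qquad\E[\e^{mS(Q)};\,Q\text{ crowded}]\le\sum_{l>r}L_k^{-l}\le L_k^{-r}\,.
\]
We distinguish whether $Q$ is crowded and, if it is not, whether $S(Q)>\tau_k$. With Lemma \ref{lem:rich}, this gives
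\[
\E[\e^{mW(Q)};\,Q\text{ bad}]\le\e^{mc_0}\big(L_k^{3m-r}+3L_k^{-m}+L_k^{-m}+\e^{-L_{k+1}}\big)\le6\e^{mc_0}L_k^{-145\beta}\le L_{k+2}^{-\beta}\,.\qedhere
\]
\end{proof}

\subsection{Repairing faults in unblocked pairs}

\begin{proof}[Proof of $(\mathrm F_{k+1})$]
Let $u\in\U_{k+1}$, $z\in F_k(u)$ and $(x,y)=p_u(z)$. Suppose that no $(k+1)$-pair within $L_{k+1}/2$ of $(x,y)$ is blocked. We have to repair $z$.

At most three cells $J$ of level $k+1$ are within $L_{k+1}/2$ of $y$, and at most two cells $Q$ of level $k+2$ are within $L_{k+1}/2$ of $x$. All of them are good, and no pair $(J,Q)$ is a trap. Hence at most $2r+6r=R$ children of these cells $Q$ form a blocked pair with one of these cells $J$. Choose a radius $\rho$ such that none of these children has its center at distance in $(\rho,\Lambda_k\rho]$ from $x$. Let $V$ consist of those with center in $[x\pm\rho]$.

The set $V$ is nonempty by $(\mathrm F_k)$. All cells of $V^+\setminus V$ are good, and $W(V)\le2\tau_k+Rc_0\le3\tau_k$. So $V$, with the actual symbols, is a small obstacle, and $V^+\subset[x\pm2\rho]$. The cell of level $k+1$ containing $y$ is rich. Take an interval of length $6\rho$ in this cell that contains $y$. It contains $V^++[t_0,t_0+\sigma_k]$ for some $t_0\in L_k\Z$. Thus $B$ fits at some $t$ with $|x+t-y|\le8\rho$.

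Let $h$ and $u'$ be given by Lemma \ref{lem:detour}, and suppose that $z'\in F_k(u')\cap[z\pm4h]$. By $(\mathrm F_k)$, the point $(x',y')=p_{u'}(z')$ is within $L_k/2$ of a blocked $k$-pair. By Part 1 of the lemma, its cell of level $k+1$ is one of the cells $J$ above, and its cell of level $k$ has its center within $\Lambda_k\rho$ of $x$. The latter cell therefore belongs to $V$, so $x'$ is within $L_k/2$ of $V$. By Part 2 and locality, $z'$ is a $k$-fault of the diagonal $y=x+t$. This contradicts (a), so $(h,u')$ is a repair.
\end{proof}

\subsection{Bands and the construction of keys}

It remains to justify the subtraction of $\tau_k$ in the labels. An isolated group of bad cells can be passed on many different diagonals, and the probabilities of these options essentially add up.

\begin{proof}[Proof of $(\mathrm K_{k+2})$]
Fix an obstacle $(V,\xi)$ of level $k+2$. Write $L:=L_{k+2}$, $\Lambda:=\Lambda_k$ and $\tau:=\tau_k$.

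\medskip\noindent\textbf{Step 1: Bands.}
Let $\Omega$ be the smallest set of bad cells of level $k$ in $V^+$ that contains every such cell within distance $10L_{k+1}$ of $V$ or of a member of $\Omega$. Each cell of $V^+\setminus V$ has at most $r$ bad children. Hence $\Omega$ lies within distance $(r+1)(10L_{k+1}+L_k)\le L/8$ of $V$.

Call the center $c$ of a cell of $\Omega$ \emph{sparse} if $[c\pm L_k^{11}]$ contains at most $R$ such centers. For each sparse $c$, choose a radius $\rho$ of level $k$ such that no center has distance in $(\rho,\Lambda\rho]$ from $c$. Go through the sparse centers in order of decreasing radius. Whenever $c$ does not belong to an earlier band, create the \textbf{band} consisting of the cells of $\Omega$ with center in $[c\pm\rho]$. Two bands with centers $c,c'$ and radii $\rho,\rho'$ then satisfy
\begin{equation}\label{eq:separation}
|c-c'|>\Lambda\max\{\rho,\rho'\}\,.
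\end{equation}
Let $V_0$ be the set of cells of $\Omega$ that belong to no band. Their centers are not sparse. Since $R\ge2r$, each of them lies in or next to a crowded cell of level $k+2$, and this crowded cell belongs to $V$. Every band is an obstacle of level $k$, and so is $V_0$ if it is nonempty.

\medskip\noindent\textbf{Step 2: The event.}
Call a cell of level $k-1$ \emph{clean} if it is good and forms no trap with any good cell of level $k$ in $V^+$ within distance $L$. Call a cell of level $k+1$ clean if it is good, all its children are clean, and it forms no trap with any good cell of level $k$ or $k+2$ in $V^+$ within distance $L$. Given $\xi$, cleanliness depends only on the symbols of the cell. By the statements $(\mathrm E)$ and $(\mathrm T)$, it fails with probability at most $10L^2L_{k-1}^{-\beta}\le L^{-3}$.

For each band $O$, use (\ref{eq:slots}) to choose $N:=L_k^2$ disjoint sets $O^\circ+t$ with $t\in L_k\Z\cap[0,\sigma_k]$. We call them its \emph{slots}. If $O$ has center $c$ and radius $\rho$, they lie in $[c\pm3\rho]$. By Step 1, all slots of all bands and the set $V_0^\circ$ are pairwise disjoint. A cell of level $k+1$ is \emph{active} if it meets one of these sets. Active cells lie within $2L_{k+1}$ of $\Omega$. Consider the following requirements on the symbols in $V^\circ$:
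\begin{enumerate}
\item The symbols on $V_0^\circ$ form a key for $V_0$, if $V_0\neq\emptyset$.
\item Each band has a slot, called its \emph{chosen} slot, at which $B$ fits, such that all cells of level $k-1$ in its other slots are clean.
\item All children of active cells outside $V_0^\circ$ and the slots are clean.
\item All cells of level $k+1$ in $V^\circ$ that are not active are clean.
\end{enumerate}

\medskip\noindent\textbf{Step 3: Its probability.}
The requirements concern disjoint sets of symbols, also for different bands. The first has probability at least $\e^{-W(V_0)}$ by $(\mathrm K_k)$. The last two involve at most $3L|V|$ cells, so together they have probability at least $\e^{-|V|}$.

Fix a band $O$. At each slot, $B$ fits with the same probability $q\ge\e^{-W(O)}$, and a slot is entirely clean with probability at least $1-1/(4N)$. Let $N':=\min\{N,\max\{1,\l\lfloor1/(4q)\rfloor\}\}$. For $i\le N'$, consider the event that $B$ fits at slot $i$ and at no other of the first $N'$ slots, and that all slots other than $i$ are clean. These events are disjoint. Each has probability at least $q(1-(N'-1)q-1/4)\ge q/2$. Requirement 2 therefore holds for $O$ with probability at least
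\[
\tfrac1{16}\min\{1,Nq\}\ge\exp\big(-3-(W(O)-2\tau)^+\big)\,.
\]

A band meets at most two cells of level $k+2$. Minus the logarithm of the total probability is thus at most $|V|+\sum_{Q\in V^+}C(Q)$, where
\[
C(Q):=W(V_0\cap Q)+\sum_{O\colon O\cap Q\ne\emptyset}\big(3+(W(O\cap Q)-\tau)^+\big)\,.
\]
All labels and $\tau$ are at least $3$, so we always have $C(Q)\le S(Q)\le(S(Q)-\tau)^++\tau$. If $Q$ is neither crowded nor adjacent to a crowded cell of $V$, then it contains no cell of $V_0$ and meets at most $r$ bands. In this case $C(Q)\le(S(Q)-\tau)^++3r$. Finally, $|V^+|\le3|V|$, and $S(Q)\le\tau$ for $Q\in V^+\setminus V$. Altogether,
\[
|V|+\sum_{Q\in V^+}C(Q)\le\sum_{Q\in V}\big(9r+1+(S(Q)-\tau)^++3\tau\mathbf 1\{Q\text{ is crowded}\}\big)=W(V)\,.
\]

\medskip\noindent\textbf{Step 4: The event produces a key.}
Assume Requirements 1--4. Cells of $V^\circ$ at distance at least $L/4$ from $V$ are not active. They are therefore clean, which gives (b). For (a), let $z\in T\Z$ be within $L/2$ of $V$. We show that $z\notin F_{k+1}(0)$, which suffices because $F_{k+2}(0)\subset F_{k+1}(0)$.

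Suppose first that $z$ has distance more than $3L_{k+1}$ from $\Omega$. Then all cells of level $k+1$ within $L_{k+1}/2$ of $z$ are clean. If $z$ is within $L_{k+1}$ of $V$, then the cells of level $k$ within $L_k/2$ of $z$ are good, since otherwise they would belong to $\Omega$. So $z\notin F_k(0)$ by $(\mathrm F_k)$. If $z$ is farther from $V$, then the cells of level $k+2$ within $L_{k+1}/2$ of $z$ lie in $V^+\setminus V$ and are good. So $z\notin F_{k+1}(0)$ by $(\mathrm F_{k+1})$.

Now suppose that $z$ is within $3L_{k+1}$ of $\Omega$ and that $z\in F_k(0)$. Consider a blocked $(k-1)$-pair $(H,I)$ within distance $L_{k+1}$ of $(z,z)$, where $I$ has level $k$. By the definition of $\Omega$ and Requirements 2--4,
\begin{equation}\label{eq:alternative}
\text{either $I\in\Omega$, or $I$ is good and $H$ lies in $V_0^\circ$ or in a chosen slot.}
\end{equation}
By $(\mathrm F_{k-1})$, there is such a pair within $L_{k-1}/2$ of $(z,z)$. If $I\in V_0$, then $z$ is within $L_k/2$ of $V_0$. The same follows from (b) if $I$ is good and $H\subset V_0^\circ$. Both cases contradict (a) for $V_0$. Hence $I$ belongs to a band, or $H$ lies in a chosen slot. In either case, $|z-c|\le3\rho$ for some band $O$ with center $c$ and radius $\rho$.

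Let $O^\circ+t$ be the chosen slot of $O$. Apply Lemma \ref{lem:detour} to $u=0$, $z$, $\rho$ and $t$, and suppose that $z'\in F_k(u')\cap[z\pm4h]$. By $(\mathrm F_{k-1})$, the point $(x',y')=p_{u'}(z')$ is within $L_{k-1}/2$ of a blocked $(k-1)$-pair, which we again call $(H,I)$. Both of its cells lie in $[c\pm\Lambda\rho/2]$. By the choice of $\rho$ and by (\ref{eq:separation}), this interval meets neither $\Omega\setminus O$, nor $V_0^\circ$, nor the slots of other bands. So (\ref{eq:alternative}) leaves two cases:
\begin{itemize}
\item $I\in O$. Then $x'$ is within $L_k/2$ of $O$.
\item $I$ is good and $H\subset O^\circ+t$. Then $|y'-z|\le20\rho$, so $y'=x'+t$ by Lemma \ref{lem:detour}. Thus $I$ is within $L_{k-1}$ of $H-t$, and in particular $I\in O^+$. By (b), the cell $H-t$ has distance less than $L_k/4$ from $O$. Again $x'$ is within $L_k/2$ of $O$.
\end{itemize}
In both cases, Lemma \ref{lem:detour} and locality make $z'$ a $k$-fault of the diagonal $y=x+t$, contrary to (a) for $O$. Hence $(h,u')$ repairs $z$, and $z\notin F_{k+1}(0)$.
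\end{proof}

This completes the proof of Proposition \ref{prop:multi}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:DSM}]
By $(\mathrm E_k)$, $(\mathrm E_{k+1})$ and $(\mathrm T_k)$, a $k$-pair is blocked with probability at most $3L_k^{-\beta}$. At most $64L_{k+1}$ such pairs are within distance $3L_{k+1}$ of the origin, and $\sum_k192L_{k+1}L_k^{-\beta}\le1/2$. So, with probability at least $1/2$, none of these pairs is blocked for any $k$. On this event, $(\mathrm F_k)$ gives
\begin{equation}\label{eq:origin}
F_k(u)\cap[0\pm L_{k+1}]=\emptyset\qquad\text{for all $k\ge0$ and all $u\in\U_k$ with $u(0)=0$.}
\end{equation}

Fix $n$ and let $Z:=[0,L_{n+1}]$. By (\ref{eq:origin}), the function $u=0$ has no $n$-fault in $Z$. Apply Part 2 of Lemma \ref{lem:glue} for $k=n-1,\dots,0$. By (\ref{eq:origin}), none of these steps changes the value at $0$. We obtain $u\in\U_0$ with $u(0)=0$ and $F_0(u)\cap Z=\emptyset$, and hence a route from $(0,0)$ to $\bar p_u(L_{n+1})$. As $n$ is arbitrary and each site has at most three outgoing moves, K\"onig's lemma yields an infinite route from $(0,0)$.
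\end{proof}

\end{document}
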